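\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sG}{{}_s\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Auslander-Reiten Components Characterise Brauer Graph Algebras]{Auslander-Reiten Components Characterise Brauer Graph Algebras up to Socle Equivalence}
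\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a basic, connected, representation-infinite self-injective algebra over an algebraically closed field. We prove that $A/\soc A$ is a string algebra if and only if the stable Auslander-Reiten quiver of $A$ has a component that is not a tube and all such components are of the form $\bZ A_\infty^\infty$ or $\bZ\tilde{A}_{p,q}$. No assumption of tameness is made. We also prove a converse to the periodicity of Green walks, which characterises the same algebras by the periodicity of two submodules of each indecomposable projective. In characteristic different from 2, it follows that the stable Auslander-Reiten quiver, as an abstract translation quiver, decides whether a representation-infinite symmetric algebra is a Brauer graph algebra.
\end{abstract}
\maketitle

\section{Introduction}
The Auslander-Reiten quiver of a finite dimensional algebra records its indecomposable modules and its irreducible morphisms. Once this quiver has been computed for a class of algebras, one would like to know whether the answer characterises the class. The question is difficult in infinite representation type, because the quiver retains nothing of the morphisms between different components.

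We answer this question for Brauer graph algebras and, more generally, for the self-injective algebras $A$ such that $A/\soc A$ is a string algebra. The almost split sequences of these algebras are known from \cite{BR} and \cite{WW}. For representation-infinite self-injective special biserial algebras, Erdmann and Skowro\'nski \cite{ES92} showed that the stable Auslander-Reiten quiver $\sG_A$ consists of tubes together with components $\bZ\tilde{A}_{p,q}$ or $\bZ A_\infty^\infty$. For Brauer graph algebras, Duffield \cite{Duf} determined the exceptional tubes and the positions of the simple modules from the graph. The modules at the mouths of these tubes are the uniserial modules whose periodic resolutions are given by Green walks (\cite{Green}, \cite{Rog}).

Much less is known in the opposite direction. In finite representation type, the self-injective algebras of tree class $A_n$ were classified in \cite{GR} and \cite{Rie}. In infinite type, Erdmann \cite{Erd90} recovered the algebras of dihedral type from their components. The closest result to ours is the extension of this work in \cite{ES20}. It shows that an algebra with components as above is socle equivalent to a Brauer graph algebra, provided that it is symmetric and tame, that it has at least two simple modules, that its tubes have rank 1 or 3, and that $\Omega$ fixes the tubes of rank 3.

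Other results start from an equivalence of categories. Following Pogorza\l y \cite{Pog}, Antipov and Zvonareva \cite{AZ1} proved that an algebra stably equivalent to a connected self-injective special biserial algebra with $\rad^2\neq 0$ is stably biserial. Brauer graph algebras are also closed under derived equivalence \cite{AZ2} and under stable equivalence of Morita type \cite{CLLX}. In that setting the strings and bands of one algebra are available for computations with the other. An isomorphism of translation quivers provides no such tool.

Our main result is a converse to the theorem of Erdmann and Skowro\'nski with no additional hypotheses. We call a module \emph{periodic} if it is $\tau$-periodic. The \emph{valency} of a module in $\sG_A$ is the number of non-projective indecomposable summands in the middle of the almost split sequence ending in it.

\begin{thm}\label{Main}
Let $A$ be a basic, connected, representation-infinite self-injective algebra over an algebraically closed field. Then the following are equivalent.
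\begin{enumerate}[label=(\alph*)]
\item $A/\soc A$ is a string algebra.
\item Every component of $\sG_A$ is a tube or is of the form $\bZ A_\infty^\infty$ or $\bZ\tilde{A}_{p,q}$, and some component is not a tube.
\item Every module of valency one is periodic, and some module in $\sG_A$ is not periodic.
\item The radical of every indecomposable projective module $P$ is a sum of two periodic submodules with intersection $\soc P$, and some simple module is not periodic.
\end{enumerate}
\end{thm}

In (d), the two submodules may be $\rad P$ and $\soc P$. For a Brauer graph algebra they are the modules attached to the two halves of an edge, so the implication from (d) to (a) is a converse to the periodicity of Green walks. Note that (d) involves only finitely many modules, none of which is assumed to be uniserial. The existence of a non-periodic module cannot be dropped, as the algebras of quaternion type and the preprojective algebras of Dynkin type show.

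Together with the description of symmetric stably biserial algebras in \cite{AZ1} and \cite{AZ2}, the theorem gives the following.

\begin{cor}\label{Sym}
Let $A$ be a basic connected symmetric algebra over an algebraically closed field $K$. Then $\sG_A$ is isomorphic to the stable Auslander-Reiten quiver of a representation-infinite Brauer graph algebra if and only if $A$ is socle equivalent to a representation-infinite Brauer graph algebra. If $\operatorname{char}K\neq 2$, then such an algebra $A$ is itself a Brauer graph algebra.
\end{cor}

Since tameness is a conclusion of Theorem~\ref{Main}, we also obtain a statement about all wild self-injective algebras.

\begin{cor}\label{Wild}
Let $A$ be a connected wild self-injective algebra over an algebraically closed field. Then either $\sG_A$ consists of tubes or it contains a non-periodic module of valency one.
\end{cor}

In Section~\ref{Hooks}, we find a substitute for the modules along a Green walk over an arbitrary self-injective algebra. These \emph{hook modules} are cones of irreducible morphisms. The central step is a descent argument (Proposition~\ref{Descent}), which controls the morphisms to a periodic hook module from every component of $\sG_A$. In Section~\ref{Recover}, we use this to show that hook modules are uniserial, and we then construct the quiver and relations of $A/\soc A$. The idea of probing a component with periodic modules and with kernels of irreducible morphisms appears in \cite{Erd95} and \cite{KZ}. Other borrowed ideas are credited where they occur.

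\section{Preliminaries}
Throughout, $K$ is an algebraically closed field and $A$ is a basic, connected, representation-infinite self-injective $K$-algebra. Modules are finite dimensional right modules. Morphisms are composed from right to left and paths from left to right. For an indecomposable projective $P$, we call $H(P)=\rad P/\soc P$ its \emph{heart}. It is non-zero, since $A$ is not a Nakayama algebra.

A \emph{string algebra} is an algebra $KQ/I$, with $I$ an admissible ideal generated by paths, such that at most two arrows start and at most two arrows end at each vertex, and such that for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.

\subsection{The stable category}
We refer to \cite{ARS} and \cite{Hap} for the following facts. Let $\cT$ be the stable module category of $A$, with shift $[1]=\Omega^{-1}$. We represent its objects by modules without projective summands. Unless we speak of module homomorphisms, all morphisms are taken in $\cT$. We write $\hom(X,Y)=\dim\Hom(X,Y)$, and we call $X$ a \emph{brick} if $\End X=K$. Simple modules are bricks. As $\cT^{\mathrm{op}}$ is the stable category of $A^{\mathrm{op}}$, every result below has a dual.

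The category $\cT$ has the Serre functor $\bS=\tau[1]$. Thus there are linear forms $\tr$ giving perfect pairings
\[
\Hom(Z,\bS W)\times\Hom(W,Z)\to K,\qquad(\theta,\eta)\mapsto\tr(\theta\eta).
\]
Each indecomposable $Z$ has an Auslander-Reiten triangle
\[
\tau Z\longrightarrow E(Z)\longrightarrow Z\xrightarrow{\ \omega\ }\bS Z,
\]
and $\val(Z)\geq1$ is the number of indecomposable summands of $E(Z)$. We call the first two morphisms the \emph{source map} of $\tau Z$ and the \emph{sink map} of $Z$, and we extend these terms and the notation $E(Z)$ to direct sums. Any morphism isomorphic to $\omega$ is called \emph{almost vanishing}. Such a morphism is annihilated on either side by radical morphisms, and it factors through every non-zero morphism with the same target. A non-zero morphism $Z\to\bS Z$ annihilated by $\rad\End Z$ is almost vanishing.

The irreducible morphisms ending in an indecomposable object are the restrictions of its sink maps to non-zero summands, and dually. They are represented by injective or surjective module homomorphisms. Adding an element of $\rad^2$ to a sink or source map gives another one. A radical morphism $f:Y\to X$ is a component of a source map of $Y$ if and only if $qf\notin\rad^2$ for every split epimorphism $q$ from $X$ to an indecomposable object. For an indecomposable projective $P$, we have $P/\soc P\cong(\soc P)[1]$ and $\tau(P/\soc P)\cong\rad P$, and the inclusion $H(P)\to P/\soc P$ is a sink map.

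A component of $\sG_A$ containing a periodic module is a tube \cite{HPR}. Any other component is of the form $\bZ\Delta$ for a quiver $\Delta$ without oriented cycles (\cite{Zhang}, \cite{Liu93}). We also use the Harada-Sai lemma: a sufficiently long composite of radical morphisms between objects of bounded dimension is zero.

Put $\ell(Z)=\hom(A/\rad A,Z)$. This is the length of $\soc Z$, so $\ell(Z)\leq\dim Z\leq\ell(Z)\dim A$. We call $Z$ \emph{bounded} if $\ell(\tau^nZ)$ is bounded for $n\in\bZ$. Bounded objects are closed under shifts, summands and cones. In particular, if one module in a component is bounded then so is every other. Finally, for a triangle $Y\to Z\xrightarrow{\theta}U\to Y[1]$ and any object $G$, the long exact sequence gives
\begin{equation}\label{Rank}
\hom(G,Z)-\hom(G,Y)=\rk\Hom(G,\theta)+\rk\Hom(G[1],\theta)-\hom(G[1],U).
\end{equation}

\subsection{Waists}
For morphisms with the same target, write $\theta\leq\theta'$ if $\theta=\theta'h$ for some $h$, and write $\theta<\theta'$ if in addition $\theta'\not\leq\theta$. We call $\theta$ a \emph{waist} if it is comparable with every morphism that has the same target. Dually, for morphisms with the same source, write $\eta\preceq\eta'$ if $\eta=h\eta'$ for some $h$, and define \emph{cowaists} accordingly. The first lemma is the triangulated form of the irreducibility criterion of Auslander and Reiten (see \cite[Section V.5]{ARS}).

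\begin{lem}\label{Waist}
Let $U[-1]\xrightarrow{\eta}Y\xrightarrow{f}X\xrightarrow{\theta}U$ be a triangle.
\begin{enumerate}[label=(\alph*)]
\item $\theta$ is a waist if and only if $\eta$ is a cowaist.
\item If $f$ is irreducible, then $\theta$ is a waist.
\item If $X$ is indecomposable and $\theta$ is a non-zero, non-invertible waist, then $f$ is irreducible and $U$ is indecomposable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\eta_1$ and $\theta_1$ belong to a second such triangle with the same $U$, then
\begin{equation}\label{Reverse}
\theta_1\leq\theta\iff\eta[1]\theta_1=0\iff\eta\preceq\eta_1.
\end{equation}

(b) Any $\theta_1:Z\to U$ extends to a morphism $(1,v,\theta_1)$ from a triangle $Y\xrightarrow{u}N\to Z\to Y[1]$ to the given one. Then $f=vu$. If $u$ is a split monomorphism, then $\eta[1]\theta_1=0$ and $\theta_1\leq\theta$. If $v$ is a split epimorphism, then $\theta\leq\theta_1$.

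(c) The assumptions imply that $f$ is radical and $Y\neq0$. A factorisation $f=vu$ gives a morphism of triangles $(1,v,\theta_1)$ as in (b). If $\theta_1\leq\theta$, then $u$ is a split monomorphism. If $\theta=\theta_1k$, then $k$ lifts to $k':X\to N$ with $\theta vk'=\theta$. So $1-vk'$ factors through $f$, and $v$ is a split epimorphism. Thus $f$ is irreducible.

If the inclusion of a non-zero summand of $U$ factored through $\theta$, then $\theta$ would be a split monomorphism, contrary to $f\neq0$. So $\theta$ factors through each such inclusion. As $\theta\neq0$, the object $U$ is indecomposable.
\end{proof}

\begin{lem}\label{Dual}
If $\eta:W\to Z$ is not a cowaist, then there is a morphism $\theta:Z\to\bS W$ that is not a waist and satisfies $\theta\eta\neq0$.
\end{lem}
\begin{proof}
Let $\zeta:W\to N$ be incomparable with $\eta$. By Serre duality, there are $\theta:Z\to\bS W$ and $\xi:N\to\bS W$ such that $\tr(\theta\eta)$ and $\tr(\xi\zeta)$ are non-zero, whereas $\tr(\theta h\zeta)=0=\tr(\xi k\eta)$ for all $h$ and $k$. Then $\theta$ and $\xi$ are incomparable.
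\end{proof}

\section{Hook Modules}\label{Hooks}
\subsection{Bisections}
Consider a direct sum of Auslander-Reiten triangles with a decomposition of its middle term,
\begin{equation}\label{Mesh}
\tau X\xrightarrow{\ \binom{b_1}{b_2}\ }Y_1\oplus Y_2\xrightarrow{\ (a_1,\,a_2)\ }X\xrightarrow{\ \omega\ }\bS X.
\end{equation}
Let $\{i,j\}=\{1,2\}$ and let $U_i$ be the cone of $a_i$. The octahedral axiom for $Y_i\to Y_1\oplus Y_2\to X$ gives triangles
\begin{equation}\label{Oct}
U_i[-1]\xrightarrow{\ \pm b_iw_i\ }Y_i\xrightarrow{\ a_i\ }X\xrightarrow{\ \pi_i\ }U_i,
\qquad
U_i[-1]\xrightarrow{\ w_i\ }\tau X\xrightarrow{\ b_j\ }Y_j\xrightarrow{\ \pi_ia_j\ }U_i,
\end{equation}
with $w_i[1]\pi_i=\pm\omega$. In particular, $a_i$ and $b_j$ have the same cone. We put $W_i=\bS^{-1}U_i$ and $\iota_i=\tau^{-1}w_i:W_i\to X$.

\begin{defn}
Let $X$ be a non-periodic brick. A \emph{bisection} of $X$ is a triangle (\ref{Mesh}) with $Y_1,Y_2\neq0$. Its \emph{hook modules} are $U_1$ and $U_2$. The bisection is \emph{periodic} if both hook modules are periodic.
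\end{defn}

We do not require $Y_1$ and $Y_2$ to be indecomposable. By Lemma~\ref{Waist}, each $U_i$ is indecomposable, $\pi_i$ is a waist and $\iota_i$ is a cowaist. These morphisms are neither zero nor invertible.

\begin{exam}\label{Kronecker}
Let $A$ be a Brauer graph algebra, and let $P$ be the projective cover of a non-periodic simple module. The two uniserial summands of $H(P)$ give a bisection of $P/\soc P$. Its hook modules are the two maximal uniserial string quotients of $P$, so it is periodic. Hook modules can depend on the bisection. For $A=K[x,y]/(x^2,y^2)$, each of the modules $A/(\lambda x+\mu y)$ with $(\lambda,\mu)\neq(0,0)$ is a hook module of some bisection of $A/\soc A$.
\end{exam}

For the rest of this section we fix a bisection of a non-periodic brick $X$. We abbreviate $U=U_1$, $W=W_1$, $\pi=\pi_1$ and $\iota=\iota_1$. Part (c) of the next lemma is a variant of Krause's theorem on kernels of irreducible maps \cite{Kra}, which originates in a conjecture of Brenner.

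\begin{lem}\label{Mouth}
The following hold, as do the statements with the indices $1$ and $2$ exchanged.
\begin{enumerate}[label=(\alph*)]
\item $\Hom(X,U)=K\pi$ and $\Hom(W,X)=K\iota$.
\item $\pi_1\iota_1$ is almost vanishing, and $\pi_1\iota_2=0$.
\item $\val(U)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This holds because $\pi$ is a waist, $\iota$ is a cowaist and $\End X=K$.

(b) By (a) and Serre duality, $\pi\iota\neq0$. If $e\in\rad\End W$, then $\iota e\in K\iota$ and $e$ is nilpotent, so $\iota e=0$. Hence $\pi\iota$ is almost vanishing. Suppose $\pi_1\iota_2\neq0$. By Serre duality there is $e:W_1\to W_2$ with $\pi_1\iota_2e\neq0$, so $\iota_2e$ is a non-zero multiple of $\iota_1$. Then both $\tau^{-1}b_1$ and $\tau^{-1}b_2$ annihilate $\iota_1$. These form the source map of $X$, through which $\pi_1$ factors. This contradicts $\pi_1\iota_1\neq0$.

(c) Suppose that $E(U)=N_1\oplus N_2$ with $N_1,N_2\neq0$. Let $m_i$ and $n_i$ be the components of the source and sink maps, and put $d=n_1m_1:\tau U\to U$. If $n_i=\pi h$, then $h$ is a split monomorphism and hence invertible. So in any case $\pi\leq n_1$ and $\pi\leq n_2$. It follows from the triangle ending in $U$ that $\pi=d\rho$ for some $\rho:X\to\tau U$. Dually, the cowaist $\tau w_1[1]$ has the form $\sigma d$. Since $w_1[1]\pi\neq0$, we obtain $d\circ\tau\pi\neq0$. We now compare $\rho$ with the waist $\tau\pi$.

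Case 1: $\rho=(\tau\pi)g$ with $g:X\to\tau X$. The radical endomorphism $a_2b_2g$ of $X$ is zero. By (\ref{Oct}), $b_2g$ factors through $b_2w_2$, and so $g=w_1k_1+w_2k_2$ for some $k_1,k_2$. By (b), we have $d(\tau\pi)w_1=0$ and $(\tau\pi)w_2=0$. Thus $\pi=d(\tau\pi)g=0$, a contradiction.

Case 2: $\tau\pi=\rho g$ with $g:\tau X\to X$. Here $g$ is radical, as $\tau X\not\cong X$. Since $d\rho a_1=0$ and $d\circ\tau\pi\neq0$, we have $\tau\pi\not\leq\rho a_1$. Hence $\rho a_1=(\tau\pi)h$ with $h$ radical. The morphism $a'=a_1-gh$ is irreducible and $\rho a'=0$. Then $\pi a'=0$, so $a'=a_1e$, where $e$ is invertible by irreducibility. Thus $\rho a_1=0$ and $\rho=\theta\pi$ for some $\theta$. Now $\pi=(d\theta)\pi$ with $d\theta$ nilpotent, which is again a contradiction.
\end{proof}

\subsection{Rays}
From now until the end of the section, we assume that $\tau^pU\cong U$ for some $p>0$. Write $U^{(n)}=\tau^{-n}U$ and $\pi^{(n)}=\tau^{-n}\pi$. If $n\equiv i\pmod p$, we regard $\pi^{(n)}$ as a morphism to $U^{(i)}$. By Lemma~\ref{Mouth}(a), the choice of isomorphism changes it only by a scalar.

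The next lemma replaces the ray obtained by repeatedly modifying one end of a string. Its construction is of the same kind as the ladders of \cite{IT}.

\begin{lem}\label{Ray}
There are triangles $X_n\xrightarrow{f_n}X_{n+1}\xrightarrow{\sigma_n}U^{(n)}\to X_n[1]$ for $n\geq0$ such that $\sigma_n\leq\pi^{(n)}$ and the sequence $\ell(X_n)$ is unbounded.
\end{lem}
\begin{proof}
Call a radical morphism \emph{firm} if every morphism congruent to it modulo $\rad^2$ has an indecomposable cone. The morphisms $a_1$ and $a_2$ of our bisection are firm by Lemma~\ref{Waist}. We make two observations.

First, a firm morphism $f:N\to N'$ between non-zero objects is a component of a source map of $N$. Otherwise $f$ is congruent to a morphism $\binom{f'}{0}:N\to N''\oplus Z$ with $Z\neq0$. Its cone is indecomposable, so the radical morphism $f'$ is invertible, and $N=0$. Dually, $f$ is a component of a sink map of $N'$.

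Second, in any triangle (\ref{Mesh}), $a_i$ is firm if and only if $b_j$ is firm. Indeed, adding an element of $\rad^2$ to $a_i$ amounts to composing the sink map with an automorphism of $Y_1\oplus Y_2$ congruent to $1$ modulo $\rad$. This changes $b_j$ by an element of $\rad^2$, and the two new morphisms again have the same cone. The converse is dual.

Put $X_0=Y_1$, $X_1=X$ and $f_0=a_1$. Suppose that $f_n$ has been constructed, that it is firm, and that the summands of $X_n$ and $X_{n+1}$ lie in the component of $X$. Both objects are non-zero, because $U$ is periodic and $X$ is not. So $f_n$ extends to a sink map $(f_n,c)$, and we define $X_{n+2}$ by
\begin{equation}\label{Rec}
E(X_{n+1})=X_n\oplus\tau X_{n+2}.
\end{equation}
Let $\tau f_{n+1}:\tau X_{n+1}\to\tau X_{n+2}$ be the component of the corresponding source map. Then $f_{n+1}$ is firm, and by (\ref{Oct}) we may take $\sigma_{n+1}=\tau^{-1}(\sigma_nc)\leq\pi^{(n+1)}$.

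To prove unboundedness, start from the firm morphism $v_1=a_2:\tau X_2\to X_1$ and put $\rho_1=\pi_2$. Suppose $v_n:\tau X_{n+1}\to X_n$ is firm, with cone $\rho_n:X_n\to U_2$. Extend $v_n$ to a source map. By (\ref{Rec}), the corresponding sink map has the form $(f'_n,v_{n+1})$ with $v_{n+1}:\tau X_{n+2}\to X_{n+1}$ firm. By (\ref{Oct}), its cone $\rho_{n+1}$ satisfies $\rho_{n+1}f'_n=\rho_n$. Hence $\rho_{n+1}f'_n\cdots f'_1=\pi_2\neq0$ for all $n$, and the Harada-Sai lemma applies.
\end{proof}

\subsection{Morphisms to a periodic hook module}
We call a morphism $\theta:Z\to U^{(i)}$ \emph{high} if $Z$ is indecomposable and $\pi^{(n)}\leq\theta$ for all $n\geq0$ with $n\equiv i\pmod p$.

\begin{prop}\label{Descent}
Every high morphism is a waist, and its source is periodic.
\end{prop}
\begin{proof}
Let $\theta:Z\to U^{(i)}$ be high, and form a triangle
\[
U^{(i)}[-1]\xrightarrow{\ \eta\ }Z^-\longrightarrow Z\xrightarrow{\ \theta\ }U^{(i)}.
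\]
Note that $\bS(U^{(i)}[-1])=U^{(i-1)}$. By a \emph{descendant} of $\theta$, we mean a morphism $\theta':Z'\to U^{(i-1)}$ from an indecomposable summand $Z'$ of $Z^-$ such that $\theta'\eta'\neq0$, where $\eta'$ is the component of $\eta$ in $Z'$.

We claim that every descendant is high. Let $n\geq1$ with $n\equiv i$. By (\ref{Reverse}) and (\ref{Oct}), we have $\eta'\preceq\tau^{-n}(b_1w_1)$. If $\theta'\leq\pi^{(n-1)}$, then $\theta'\eta'$ factors through a radical endomorphism of the brick $\tau^{1-n}X$ and is zero. As $\pi^{(n-1)}$ is a waist, we conclude that $\pi^{(n-1)}\leq\theta'$. This proves the claim.

Next we show that there is no infinite sequence of high morphisms $\theta_k:Z_k\to U^{(i-k)}$, $k\geq0$, each a descendant of the one before. Suppose there is, and let $N\geq0$ with $N\equiv i$. For $0\leq k\leq N$, Lemma~\ref{Ray} gives $\sigma_{N-k}\leq\pi^{(N-k)}\leq\theta_k$. The right-hand side of (\ref{Rank}) is monotone in $\theta$. Taking $G=A/\rad A$, we obtain
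\[
\ell(Z_k)-\ell(Z_{k+1})\geq\ell(Z_k)-\ell(Z_k^-)\geq\ell(X_{N-k+1})-\ell(X_{N-k}).
\]
Summing over $k$ yields $\ell(X_{N+1})\leq\ell(Z_0)+\ell(X_0)$ for every such $N$. The differences $\ell(X_{n+1})-\ell(X_n)$ are bounded, since $U$ is periodic. So the whole sequence $\ell(X_n)$ is bounded, contrary to Lemma~\ref{Ray}.

Suppose now that $\theta$ is not a waist. Then $\eta$ is not a cowaist. If all its components were cowaists, then $\eta$ would be equivalent to the greatest of them. So some component $\eta'$ is not a cowaist, and by Lemma~\ref{Dual}, $\theta$ has a descendant that is not a waist. Repeating this gives an infinite sequence, which is impossible. Hence every high morphism is a waist.

Finally, suppose that $Z$ is not periodic. Then $\theta$ is not invertible, so $\eta\neq0$, and $Z^-\to Z$ is irreducible by Lemma~\ref{Waist}(c). By Serre duality $\theta$ has a descendant. Its source lies in the component of $Z$, so it is not periodic. This again gives an infinite sequence.
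\end{proof}

\begin{cor}\label{Maps}
Let $Z$ be indecomposable.
\begin{enumerate}[label=(\alph*)]
\item $\pi^{(n)}<\pi^{(n+p)}$ for all $n\in\bZ$.
\item Suppose $Z$ is not periodic. For $n\gg0$, every morphism $Z\to U^{(n)}$ factors through $\pi^{(n)}$. For $n\ll0$, no non-zero morphism does.
\item Suppose $Z$ is periodic. Then every morphism $Z\to U$ is a waist. If moreover $\val(Z)=1$, then it is zero, invertible or almost vanishing.
\item If the bisection is periodic, $Z$ is bounded and $\Hom(Z,U)\neq0$, then $Z$ is periodic.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The waists $\pi$ and $\pi^{(p)}$ have non-isomorphic indecomposable sources, so one is strictly smaller than the other. If $\pi^{(p)}<\pi$, then applying powers of $\tau^{-p}$ shows that $\pi$ is high. This contradicts Proposition~\ref{Descent}. So $\pi<\pi^{(p)}$, and we apply $\tau^{-n}$.

For (b) and (c), call a non-zero morphism $\varphi:Z\to U$ \emph{low} if $\varphi\leq\pi^{(n)}$ for all $n\in p\bZ$. We claim that then $Z$ is periodic and $\varphi$ is a waist. Let $\eta:W\to Z$ be any morphism with $\varphi\eta\neq0$; one exists by Serre duality. If $\eta\preceq\tau^{-n}\iota$ for some $n\in p\bZ$, then $\varphi\leq\pi^{(n-p)}<\pi^{(n)}$ shows that $\varphi\eta$ factors through a radical endomorphism of $\tau^{-n}X$, which is impossible. So $\tau^{-n}\iota\preceq\eta$ for all $n\in p\bZ$. By the dual of Proposition~\ref{Descent}, $Z$ is periodic and $\eta$ is a cowaist. The dual of Lemma~\ref{Dual} now shows that $\varphi$ is a waist.

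Let $F_k\subseteq\Hom(Z,U)$ be the space of morphisms that factor through $\pi^{(kp)}$. By (a), these spaces increase with $k\in\bZ$. The morphisms outside their union are high, and the non-zero morphisms in their intersection are low.

(b) There are no high or low morphisms from $Z$. Thus $F_k=\Hom(Z,U)$ for $k\gg0$ and $F_k=0$ for $k\ll0$. The other residue classes modulo $p$ are treated by translating the bisection.

(c) We may choose $p$ so that $\tau^pZ\cong Z$ as well. Then $\tau^{-p}$ induces isomorphisms $F_k\cong F_{k+1}$, so all the $F_k$ coincide. Every non-zero morphism $\theta:Z\to U$ is therefore high or low, and hence a waist. If $\theta$ is not invertible, it is the cone of an irreducible morphism ending in $Z$, by Lemma~\ref{Waist}(c). If $\val(Z)=1$, that morphism is a sink map.

(d) Suppose $Z$ is not periodic, and let $p$ be a period of both hook modules. By (a), $\tau^p\pi_2=\pi_2r$ with $r$ radical, and so $\tau^p\pi_2\leq\pi_2a_1$. Apply (\ref{Rank}) with $G=Z$ to the translates of the triangles
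\[
Y_1\longrightarrow X\xrightarrow{\ \pi_1\ }U_1\longrightarrow Y_1[1],\qquad \tau X\longrightarrow Y_1\xrightarrow{\ \pi_2a_1\ }U_2\longrightarrow\tau X[1].
\]
Using (b) for $Z$ and $Z[1]$, we find that for $n\gg0$,
\[
\hom(Z,\tau^{-n}X)-\hom(Z,\tau^{1-n}X)=\hom(Z,\tau^{-n}U_1)+\hom(Z,\tau^{-n}U_2).
\]
The right-hand side is positive whenever $p$ divides $n$. So $\hom(\tau^nZ,X)$ tends to infinity, and $Z$ is not bounded.
\end{proof}

\section{Recovering the Algebra}\label{Recover}
Let $\cM$ be the class of all hook modules of periodic bisections of non-periodic bricks. It is closed under $\tau^{\pm1}$ and $\Omega^{\pm1}$. By Lemma~\ref{Mouth}(c) and Corollary~\ref{Maps}(c),
\begin{equation}\tag{$\ast$}\label{Orth}
\text{a morphism between modules in $\cM$ is zero, invertible or almost vanishing.}
\end{equation}

\subsection{Comparing bisections}
We now extend the first assertion of Corollary~\ref{Maps}(c) to certain non-periodic modules. Example~\ref{Kronecker} shows why the proof must allow a change of bisection.

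\begin{prop}\label{Key}
Let $M$ be a non-periodic brick that has a periodic bisection, and let $U\in\cM$. Then every morphism $M\to U$ is a waist.
\end{prop}
\begin{proof}
Let $U$ be a hook module of a periodic bisection of $X$, with waist $\pi:X\to U$. In this proof, $Y_i$, $a_i$ and $b_i$ refer to a periodic bisection of $M$, and $V_1,V_2$ are its hook modules. Put $\delta=a_1b_1=-a_2b_2:\tau M\to M$. Let $\varphi:M\to U$ be non-zero.

Step 1. For $V\in\cM$, consider the linear map
\[
\delta^*:\Hom(M,V)\longrightarrow\Hom(\tau M,V)\cong\Hom(M,\tau^{-1}V).
\]
If $V$ is isomorphic to $V_1$ or $V_2$, then $\delta^*=0$ by Lemma~\ref{Mouth}(a). We claim that $\delta^*$ is surjective unless $\tau^{-1}V$ is isomorphic to $V_1$ or $V_2$. By (\ref{Oct}), the obstructions to extending a morphism along $b_1$ and then along $a_1$ are composites
\[
V_2[-1]\to\tau M\to V\quad\text{and}\quad V_1[-1]\to Y_1\to V.
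\]
They are not invertible, since $\tau M$ and $Y_1$ have no periodic summands. By (\ref{Orth}), they vanish unless $V\cong\bS V_i[-1]=\tau V_i$ for some $i$. This proves the claim.

Suppose that $\tau^mU$ is isomorphic to $V_1$ or $V_2$ for some $m\geq0$, and take $m$ minimal. If $m>0$, then the two properties of $\delta^*$ show successively that $\Hom(M,\tau^{m-1}U),\ldots,\Hom(M,U)$ are zero. So $m=0$, and $\varphi$ is a waist by Lemma~\ref{Mouth}(a). It therefore suffices to derive a contradiction from the following assumption:
\begin{equation}\tag{$\dagger$}\label{None}
\text{no periodic bisection of $M$ has a hook module in the $\tau$-orbit of $U$.}
\end{equation}
This assumption is unchanged when $M$ is replaced by a $\tau$-translate.

Step 2. By (\ref{None}) and Step 1, there are morphisms $\varphi_n:\tau^{-n}M\to U$ for $n\in\bZ$ with $\varphi_0=\varphi$ and $\varphi_{n-1}=\varphi_n\circ\tau^{-n}\delta$. They are non-zero for $n\geq0$. Apply Corollary~\ref{Maps}(a) and (b) to $\tau^n\varphi_n:M\to\tau^nU$. We find that $\pi\leq\varphi_n$ for $n\gg0$, and that $\varphi_n\leq\tau^p\pi<\pi$ for $n\ll0$, where $p$ is a period of $U$. Take the least $n$ with $\pi\leq\varphi_n$, and replace $(M,\varphi)$ by $(\tau^{-n}M,\varphi_n)$. Then
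\[
\pi=\varphi g\quad\text{and}\quad\varphi\delta=\pi h,
\]
where $h:\tau M\to X$ is radical. The morphism $g:X\to M$ is also radical, by (\ref{None}).

Step 3. We show that $X$ is a summand of $Y_i$ for $i=1,2$. If it is not a summand of $Y_i$, there are two possibilities.
\begin{enumerate}[label=(\roman*)]
\item $\pi\not\leq\varphi a_i$. Then $\varphi a_i=\pi h_i$ with $h_i$ radical, and $\varphi(a_i-gh_i)=0$.
\item $\pi=\varphi a_ig_i$, where $g_i:X\to Y_i$ is necessarily radical. Then $\varphi a_i\neq0$, and $\varphi a_i(b_i\pm g_ih)=0$ for a suitable sign.
\end{enumerate}
In each case we have changed one component of the sink map or of the source map by an element of $\rad^2$. This gives a new bisection of $M$. One of its hook modules is $V_1$ or $V_2$, and the other is the cone $V'$ of the modified component. Moreover, $\varphi$ in case (i), or $\varphi a_i$ in case (ii), equals $\theta\psi$, where $\psi$ is the radical morphism to the cone $V'$ and $\theta:V'\to U$.

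The module $V'$ is bounded. To see this, let $N\to N'$ be either the original or the modified component. Its translate by $\tau^n$ is represented by an injective or a surjective homomorphism, according to the sign of $\dim\tau^nN'-\dim\tau^nN$. The absolute value of this difference is the dimension of the cone in the first case and of its syzygy in the second. The differences are bounded because the original cone is periodic. Hence the modified cone is bounded.

By Corollary~\ref{Maps}(d), $V'$ is periodic. So the new bisection is periodic and $V'\in\cM$. Since $\theta\psi\neq0$, it follows from (\ref{Orth}) that $\theta$ is invertible. This contradicts (\ref{None}).

Step 4. We may now write $E(M)=X^2\oplus R$, and hence $E(X)=(\tau M)^2\oplus R'$. As both $M$ and $X$ have periodic bisections, the three sequences
\[
\ell(\tau^nE(M))-2\ell(\tau^nM),\qquad\ell(\tau^nE(X))-2\ell(\tau^nX),\qquad\ell(\tau^{n+1}M)-\ell(\tau^nM)
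\]
are bounded. It follows that $R\oplus R'$ is bounded. But $X$ is not bounded, by Corollary~\ref{Maps}(d), so no module in its component is. Thus $R=R'=0$.

The sink map in the bisection of $X$ therefore consists of two morphisms $\tau M\to X$ that form a basis of $\rad(\tau M,X)/\rad^2(\tau M,X)$. The same two morphisms form a source map $\tau M\to X^2$. This gives a bisection of $M$ with the same hook modules as that of $X$, contrary to (\ref{None}).
\end{proof}

\subsection{The indecomposable projectives}
In this subsection and the next, we assume that $A$ satisfies condition (d) of Theorem~\ref{Main}.

Let $P$ be an indecomposable projective whose socle is not periodic, and write $\rad P=L+L'$ as in (d). Neither $L$ nor $L'$ equals $\soc P$. So $H(P)=L/\soc P\oplus L'/\soc P$ defines a bisection of $P/\soc P$, with hook modules $P/L=L[1]$ and $P/L'=L'[1]$. Hence $L,L'\in\cM$, and $\soc P$ has a periodic bisection.

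\begin{lem}\label{Local}
Every module in $\cM$ has a simple socle and a simple top. If $N\in\cM$ is a submodule of an indecomposable projective $P$, then $N/\soc P$ is a direct summand of $H(P)$.
\end{lem}
\begin{proof}
Let $U\in\cM$. Every morphism from a simple module to $U$ is a waist, by Corollary~\ref{Maps}(c) in the periodic case and by Proposition~\ref{Key} otherwise. No non-zero homomorphism from a simple module to $U$ factors through a projective. So of any two simple submodules of $U$, one contains the other, and $\soc U$ is simple. Applying this to $\Omega U$ shows that the projective cover of $U$ is indecomposable.

For the second statement, we may assume $N\neq\soc P$. Apply Lemma~\ref{Waist}(c) to the waist $\soc P\to N$ and shift the resulting triangle. We find that the inclusion $N/\soc P\to P/\soc P$ is irreducible. Hence the inclusion $N/\soc P\to H(P)$ splits in $\cT$. It then splits as a module homomorphism, since $N/\soc P$ has no projective summands.
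\end{proof}

\begin{lem}\label{Spread}
For every indecomposable projective $P$, there are submodules $L,L'\in\cM$ with $L+L'=\rad P$ and $L\cap L'=\soc P$.
\end{lem}
\begin{proof}
The statement holds when $\soc P$ is not periodic, and so it holds for at least one $P$. The quiver of a connected self-injective algebra is strongly connected. It thus suffices to show that if the statement holds for $P'$, then it holds for the projective cover $P$ of any simple summand of the top of $\rad P'$. We may assume that $\soc P$ is periodic.

By Lemma~\ref{Local}, $P$ is the projective cover of one of the two given submodules of $P'$. The kernel is a submodule $L\in\cM$ of $P$. By the same lemma, $H(P)=L/\soc P\oplus L'/\soc P$ for some $L'$. We show that $L'$ is obtained from $L$ by translations and shifts, so that $L'\in\cM$.

If one summand is zero, this follows from $\rad P\cong\tau(\soc P)[1]$. Otherwise, $L[1]$ and $L'[1]$ are cones of irreducible morphisms between indecomposable modules in the tube of $P/\soc P$. By (\ref{Oct}), an irreducible morphism between modules of quasi-lengths $n$ and $n+1$, in either direction, has the same cone as one between modules of quasi-lengths $n-1$ and $n$. Here quasi-length $0$ stands for the zero module. So each such cone is $R$ or $R[1]$ for a module $R$ at the mouth, and the mouth is a single $\tau$-orbit.
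\end{proof}

\begin{prop}\label{Uniserial}
Every module in $\cM$ is uniserial. Hence every heart is a direct sum of at most two uniserial modules.
\end{prop}
\begin{proof}
Let $U\in\cM$ and write $U=P/N$ with $P$ indecomposable projective and $N\in\cM$. By Lemma~\ref{Local}, $\rad U=\rad P/N$ is isomorphic to a summand of $H(P)$, and it is zero or has a simple socle. By Lemma~\ref{Spread} and the Krull-Schmidt theorem, $\rad U$ is a quotient of a module in $\cM$. By induction, so is every $\rad^nU$. Thus each $\rad^nU$ is zero or has a simple top.
\end{proof}

\subsection{The quiver and relations}
We now know that $A$ is biserial. To see that $A/\soc A$ is a string algebra, we must choose the arrows carefully. For each indecomposable projective $P_i=e_iA$, fix submodules $L_i,L'_i$ as in Lemma~\ref{Spread}.

\begin{lem}\label{Arrow}
Let $L\subseteq P_i$ be a non-simple module in $\cM$ with projective cover $P_j$. Then $L$ has a generator $\alpha\in e_iAe_j$ such that $\alpha L_j\subseteq\soc A$ or $\alpha L'_j\subseteq\soc A$.
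\end{lem}
\begin{proof}
Put $H=L_j/\soc P_j$ and $H'=L'_j/\soc P_j$. We may assume that both are non-zero. Choose a generator $\alpha$, and let $N\in\cM$ be the kernel of the homomorphism $P_j\to L$, $x\mapsto\alpha x$. By Lemma~\ref{Local}, $N/\soc P_j$ is a summand of $H\oplus H'$, and its complement is isomorphic to the non-zero uniserial module $\rad L$. So it is indecomposable and projects isomorphically onto $H$ or $H'$, say onto $H$. It is then the graph of a homomorphism $f:H\to H'$, and
\[
\alpha L_j\cong L_j/(L_j\cap N)\cong\im f.
\]
If $\im f$ has length at most one, we are done. Otherwise, we show that a change of generator shortens $\im f$.

Let $q:P_j\to P_j/L_j$ be the projection, and consider the composite
\[
\tilde f:L_j\longrightarrow H\xrightarrow{\ f\ }H'=\rad(P_j/L_j)\subset P_j/L_j.
\]
This is a non-invertible morphism between modules in $\cM$. By (\ref{Orth}), it factors in $\cT$ through the socle of $P_j/L_j$. As module homomorphisms, we therefore have $\tilde f=s+qe|_{L_j}$, where $\im s\subseteq\soc H'$ and $e$ is an endomorphism of $P_j$. Since $q(L_j)=0$, we may subtract a scalar from $e$ and assume that $e(P_j)\subseteq\rad P_j$.

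Let $(e_{kl})$ be the matrix of the endomorphism of $H\oplus H'$ induced by $e$. Each entry has its image in the radical, and $e_{21}=f-s$, where we also write $s$ for the induced map on $H$. For $x\in H$, we have
\[
(1-e)(x,fx)=\big(ux,\,(s-e_{22}f)x\big),\qquad u=1-e_{11}-e_{12}f,
\]
and $u$ is an automorphism of $H$. Replacing $\alpha$ by $\alpha(1-e)^{-1}$ replaces $N$ by $(1-e)N$, and hence replaces $f$ by $(s-e_{22}f)u^{-1}$. The image of the latter lies in $\soc H'+e_{22}(\im f)$. Since $H'$ is uniserial and $e_{22}$ annihilates its socle, this is shorter than $\im f$.
\end{proof}

\begin{prop}\label{String}
The algebra $\bar A=A/\soc A$ is a string algebra.
\end{prop}
\begin{proof}
For each non-simple module among the $L_i$ and $L'_i$, choose a generator as in Lemma~\ref{Arrow}. These elements give a basis of $\rad A/\rad^2A$, and we take them as the arrows. At most two arrows start at each vertex, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\neq0$ in $\bar A$.

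The non-zero paths starting with $\alpha$ thus span the successive radical layers of the uniserial module $\alpha\bar A$, one path to each layer. Moreover, $\rad(e_i\bar A)=H(P_i)$ is the direct sum of the modules $\alpha\bar A$ with $\alpha$ starting at $i$. So the non-zero paths form a basis of $\bar A$, and the ideal of relations is generated by paths.

It follows that $\rad(\bar Ae_j)=\bigoplus\bar A\beta$, where $\beta$ runs over the arrows ending at $j$. This module is the heart of $Ae_j$. It is dual to the heart of an indecomposable projective right module, so it is a direct sum of at most two uniserial modules. Each $\bar A\beta$ is indecomposable. Hence at most two arrows end at $j$, and each $\bar A\beta$ is uniserial. Since $\rad(\bar A\beta)=\bigoplus_\gamma\bar A\gamma\beta$, there is at most one arrow $\gamma$ with $\gamma\beta\neq0$ in $\bar A$.
\end{proof}

\subsection{The main results}
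It remains to connect condition (d) with the shape of the components.

\begin{proof}[Proof of Theorem~\ref{Main}]
The implication (d) $\Rightarrow$ (a) is Proposition~\ref{String}. The implication (b) $\Rightarrow$ (c) holds because all vertices of $\bZ A_\infty^\infty$ and $\bZ\tilde A_{p,q}$ are non-periodic of valency two.

(c) $\Rightarrow$ (d): Let $P$ be an indecomposable projective. If $\soc P$ is periodic, we take the submodules $\rad P$ and $\soc P$. Otherwise $\val(P/\soc P)\geq2$, so $H(P)=L/\soc P\oplus L'/\soc P$ with both summands non-zero. The hook modules $L[1]$ and $L'[1]$ of this bisection have valency one by Lemma~\ref{Mouth}(c). So $L$ and $L'$ are periodic.

To find a non-periodic simple module, we use an argument from Liu's theory of degrees \cite{Liu92}. Let $\mathcal C$ be a non-periodic component, so that all valencies in $\mathcal C$ are at least two. We claim that if $f:X\to Y$ is an irreducible morphism between modules in $\mathcal C$ and $fh\in\rad^{n+1}$, then $h\in\rad^n$. This is trivial for $n=0$. For $n>0$, extend $f$ to a sink map $(f,f'):X\oplus X'\to Y$, where $X'\neq0$, with source map $\binom{g}{g'}$. Write $fh=fk+f'k'$ with $k,k'\in\rad^n$. Then $h-k=gh'$ and $-k'=g'h'$ for some $h'$. The inductive hypothesis, applied to a component of $g'$, gives $h'\in\rad^{n-1}$. Hence $h\in\rad^n$, as claimed.

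Thus no composite of irreducible morphisms in $\mathcal C$ is zero. The Harada-Sai lemma, applied to a path $X\to Y\to\tau^{-1}X\to\tau^{-1}Y\to\cdots$, shows that the modules in $\mathcal C$ are not bounded. If all simple modules were periodic, then every module would be bounded. So some simple module is not periodic.

(a) $\Rightarrow$ (b): For special biserial $A$ this is proved in \cite{ES92}. We give the argument in the generality needed here. The vertices of $\sG_A$ are the indecomposable $\bar A$-modules. Apart from those ending in a module $P/\soc P$, the almost split sequences of $A$ are those of $\bar A$. By \cite{BR}, the latter have at most two middle terms, and all but finitely many of those with one middle term end in a band module, which is fixed by $\tau$. Each heart also has at most two summands. Since $\tau$ preserves valencies, every module of valency one is periodic. So in a non-periodic component $\bZ\Delta$ all valencies equal two, and $\Delta$ is of type $A_\infty^\infty$ or $\tilde A_{p,q}$.

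We must show that some component is not a tube. We use the conventions for strings in \cite{Duf}. As $\bar A$ is representation-infinite, it has a band $b$. Choose a subword $w$ of $\cdots bbb\cdots$ that contains both an arrow and a formal inverse, is preceded by an arrow, and is followed by a formal inverse. Order the words $r$ for which $wr$ is a string lexicographically, placing an arrow below the end of a word and a formal inverse above it. Consider the operation on $wr$ that adds a hook at the end if possible and deletes a cohook otherwise. Unless $r$ is the greatest word, this operation replaces $r$ by its immediate successor. Infinitely many words lie above the empty word, so starting from $w$ we never reach the greatest one.

The same holds at the start of $w$. By the description of the almost split sequences in \cite{BR}, every successor of $M(w)$ in $\sG_A$ is therefore a string module $M(lwr)$ of valency two. In a tube, every module has a successor at the mouth. So the component of $M(w)$ is not a tube.
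\end{proof}

\begin{proof}[Proof of Corollary~\ref{Sym}]
For a symmetric algebra $A$, the translation quiver $\sG_A$ is determined by $\bar A$. It is the Auslander-Reiten quiver of $\bar A$, with $\tau$ extended so that it sends the projective cover of each simple $\bar A$-module to its injective envelope. This proves one implication.

Conversely, suppose $\sG_A$ is isomorphic to the stable quiver of a representation-infinite Brauer graph algebra. Then $A$ satisfies Theorem~\ref{Main}(b), so $\bar A$ is a string algebra. In particular, $A$ is stably biserial in the sense of \cite{AZ1}. By \cite{AZ1} and \cite{AZ2} (see \cite[Theorem 7]{Zvo}), every symmetric stably biserial algebra is obtained from a Brauer graph algebra by replacing some relations $\alpha^2=0$, for loops $\alpha$, with relations identifying $\alpha^2$ with an element of the socle. If $\operatorname{char}K\neq2$, it is isomorphic to a Brauer graph algebra. Both assertions follow.
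\end{proof}

\begin{proof}[Proof of Corollary~\ref{Wild}]
We may assume that $A$ is basic. If neither alternative holds, then $A$ satisfies Theorem~\ref{Main}(c). So $A/\soc A$ is a string algebra, and $A$ is tame by \cite{BR} or \cite{WW}.
\end{proof}

\end{document}
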